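# Convergence and radiation-free propagation of Rosenau-Hyman compactons in Padé schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a nonlinear error analysis of the Padé schemes used to simulate Rosenau-Hyman compactons. For the $K(2,2)$ equation in the comoving frame, we show that the spurious radiation of the (6,4,4), (4,6,4), (4,4,6) and (4,4,4) schemes can be removed completely. On every sufficiently fine grid centered on the wave, the four schemes share an exact discrete compacton, which obeys a stability estimate with grid-independent constants. For the nonlinearity $|u|^{p-1}u$, $1<p\le3$, we prove that Padé schemes of order $r$ converge to the compacton in its comoving frame without artificial viscosity. The order in an energy norm is at least $\min\{r,(p+1)/(p-1)\}$. For $p=2$ and a generic grid, no scheme in this class exceeds third order, whereas placing the compacton edges on grid points restores fourth order. In an arbitrary frame we prove convergence with a vanishing nonlinear hyperviscosity.

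## I. INTRODUCTION

Compactons are solitary waves that vanish outside a finite interval. Rosenau and Hyman [1] found them in a model of pattern formation in liquid drops, and they have since become a standard example of the effects of nonlinear dispersion (see the reviews [2]). In a frame moving with velocity $c_0$, their $K(p,p)$ equation is

$$u_t-c_0u_x+f(u)_x+f(u)_{xxx}=0, \tag{1.1}$$

with $f(u)=u^p$. One also uses $f(u)=|u|^{p-1}u$ [3]. This choice has the same positive compactons, is defined for noninteger $p$, and coincides with $u^p$ for $p=3$.

The limited smoothness at the compacton edges makes Eq. (1.1) hard to solve numerically. Petrov-Galerkin [4], finite-difference [5] and Padé [6] discretizations all produce spurious radiation, even for one compacton held at rest in its comoving frame. Rus and Villatoro (RV) [7] studied this radiation numerically. For fourth-order schemes they found amplitudes of roughly $h^{2.5}$, where $h$ is the grid spacing. They also reported blow-up when $c_0$ is far from the compacton velocity.

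Mihaila, Cardenas, Cooper and Saxena (MCCS) [8] derived a one-parameter family of fourth-order Padé schemes. They compared four of them by the length, amplitude and leading edge of the radiation train, and no scheme was best on all three counts. They inferred the stability of the compacton from grid refinement. Later work addressed the tails caused by artificial viscosity [9].

Rigorous results on these computations are limited. The von Neumann analysis of Refs. [4-6] is linear. Levy, Shu and Yan [10] constructed discontinuous Galerkin schemes that are energy stable for odd $p$. Yu, Cheng and Shu [11] recently proved a Lax-Wendroff theorem, which identifies the limit of a scheme as a weak solution but assumes convergence and bounded variation. We know of no earlier proof that a scheme converges to a compacton of Eq. (1.1). The usual theory does not apply, since the compacton is not smooth and the $K(2,2)$ equation is ill posed in high-order Sobolev spaces [12].

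In this paper we obtain three results.

1. All four MCCS schemes propagate a suitably corrected $K(2,2)$ compacton in its comoving frame with no radiation, and this state is stable on finite time intervals [Eqs. (3.7) and (4.7)].
2. For $f(u)=|u|^{p-1}u$, a large class of Padé schemes converges to the compacton without artificial viscosity, at a rate that is sharp for $p=2$ and order at least four [Eqs. (4.3) and (4.5)].
3. For the same $f$, a modified hyperviscosity gives convergence for every $c_0$ [Eq. (4.11)].

Our estimates combine the relative-entropy method of Dafermos [13] with a negative Sobolev norm, which is the short-wavelength part of the known nonlocal invariant of Eq. (1.1) [2]. Compacton-like waves with rapidly decaying tails are familiar in nonlinear lattices [14], and exact solitary waves of a numerical scheme have been used to analyze the nonlinear Schrödinger equation [15].

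The paper is organized as follows. In Sec. II we factor the Padé approximants and derive an exact energy balance. In Sec. III we construct the discrete compacton. In Sec. IV we prove the stability and convergence results, and in Sec. V we summarize them and state their limits.

## II. PADÉ APPROXIMANTS

We consider $L$-periodic functions on the grid $x_m=x_0+mh$, with $L/h$ an integer. Let $Eu_m=u_{m+1}$ and $\delta^2=E-2+E^{-1}$. A Padé discretization of Eq. (1.1) has the form

$$\mathcal F\,\dot u-c_0\,\mathcal A\,u+(\mathcal A+\mathcal C)f(u)=0. \tag{2.1}$$

We call the scheme *admissible* if

$$\mathcal A=\frac{E-E^{-1}}{2h}\,\mathcal M,\qquad \mathcal C=\frac{E-E^{-1}}{2h^3}\,\delta^2\mathcal N, \tag{2.2}$$

where $\mathcal F$, $\mathcal M$ and $\mathcal N$ are fixed real polynomials in $\delta^2$, positive on $[-4,0]$ and equal to 1 at the origin. The stencil may have any width. The MCCS family is

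$$\mathcal F=1+\frac{\delta^2}{4}+\frac{\delta^4}{4\tau},\qquad \mathcal M=1+\frac{\delta^2}{12},\qquad \mathcal N=1, \tag{2.3}$$

which is admissible for all $\tau>0$. The (6,4,4), (4,6,4), (4,4,6) and (4,4,4) schemes have $\tau=30$, $180/7$, $60$ and $5$. The four methods of Ref. [7] are also admissible.

Introducing $D=\mathcal A/\mathcal F$ and $\Lambda=-\delta^2\mathcal N/(h^2\mathcal M)$, we write Eq. (2.1) as

$$\dot u=D\bigl[c_0u-(1-\Lambda)f(u)\bigr]. \tag{2.4}$$

The operators $D$ and $\Lambda$ commute. With respect to $\langle a,b\rangle=h\sum_m a_mb_m$, the first is antisymmetric and the second is symmetric. For $|k|\le\pi/h$ their symbols $id(k)$ and $\lambda(k)$ satisfy

$$|d-k|\le Ch^2|k|^3,\qquad \lambda\asymp k^2,\qquad |\lambda-k^2|\le Ch^r|k|^{r+2}. \tag{2.5}$$

The last inequality defines the order $r\ge2$. It holds whenever the first and third derivatives are both accurate to order $r$, and $r=4$ for the family (2.3).

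Throughout, $h$ is sufficiently small. The constants $C$, and those implied by $\asymp$, depend only on $p$, $L$, $c_0$ and the scheme. We write $\|\cdot\|_n$ for the discrete $L^n$ norm. Let $K$ have symbol $1/\lambda(k)$ for $k\ne0$ and 1 for $k=0$, and define

$$\|v\|_{-1}^2=\langle v,Kv\rangle .$$

Then $D\Lambda K=D$. The symbol of $DK$ is $O\bigl((1+|k|)^{-1}\bigr)$, so the Parseval and Cauchy-Schwarz relations give

$$\|DKv\|_2\le C\|v\|_{-1},\qquad \|DKv\|_\infty\le C\|v\|_2. \tag{2.6}$$

### A. Residual of the compacton

Let $1<p\le3$. By rescaling $u$ and $t$ we may take the compacton velocity to be 1. Its profile is

$$U(x)=\Bigl(\frac{2p}{p+1}\Bigr)^{\gamma}\cos^{2\gamma}(\beta x),\qquad \gamma=\frac1{p-1},\quad \beta=\frac{p-1}{2p},$$

for $|x|\le\pi/(2\beta)$, and zero in the rest of the period $L>\pi/\beta$. The function $Y=U^p$ satisfies $Y''+Y=U$.

For any grid function $V$ we define the residual

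$$\rho[V]=V-(1-\Lambda)f(V).$$

In the comoving frame, $c_0=1$, the scheme is $\dot u=D\rho[u]$. For the sampled compacton we have $\rho[U]=Y''+\Lambda Y$.

Put $\sigma=(p+1)/(p-1)\ge2$, so that $Y\propto\cos^{\sigma+1}(\beta x)$. Cauchy's integral,

$$\int_{-\pi/2}^{\pi/2}\cos^n\!y\;e^{-iky}dy=\frac{2^{-n}\pi\,\Gamma(n+1)}{\Gamma\bigl(1+\frac{n+k}2\bigr)\Gamma\bigl(1+\frac{n-k}2\bigr)}=O(|k|^{-n-1}),$$

shows that the Fourier coefficients of $Y$ obey $\hat Y(k)=O(|k|^{-\sigma-2})$. With $k_j=k+2\pi j/h$, the discrete Fourier coefficient of $\rho[U]$ at wavenumber $k$ is bounded by

$$\sum_j|\lambda(k)-k_j^2|\,|\hat Y(k_j)|.$$

The terms with $j\neq0$ add up to $O(h^\sigma)$. The term $j=0$ vanishes for $k=0$ and is $O(h^r|k|^{r-\sigma})$ for $2\pi/L\le|k|\le\pi/h$. Hence every coefficient is $O(h^\nu)$, where

$$\nu=\min\Bigl\{r,\frac{p+1}{p-1}\Bigr\}\ge2 .$$

The Parseval and Hausdorff-Young relations then give, uniformly in $x_0$,

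$$\|\rho[U]\|_{-1}+\|DK\rho[U]\|_{p+1}\le Ch^\nu. \tag{2.7}$$

### B. Energy balance

Let $c_0=1$ and fix a grid function $V$. We introduce

$$v=u-V,\qquad g=f(u)-f(V),\qquad z=v+\rho[V],$$

and

$$e_m=\int_0^{v_m}\bigl[f(V_m+y)-f(V_m)\bigr]dy,\qquad H=h\sum_me_m,\qquad \Phi=H+\tfrac12\|z\|_{-1}^2 .$$

Equation (2.4) becomes

$$\dot u=D\Lambda(g+Kz)-Dg,$$

while $\dot\Phi=\langle g+Kz,\dot u\rangle$. Because $D\Lambda$ and $D$ are antisymmetric, we obtain

$$\dot\Phi=\langle DKz,\,g\rangle. \tag{2.8}$$

The third derivative has dropped out exactly, and the remaining operator $DK$ is smoothing.

## III. APPROXIMATION SCHEMES

In this section we take $p=2$, $c_0=1$ and any scheme of the family (2.3). The nonlinearity may be $u^2$ or $|u|u$. In both cases $f'$ has Lipschitz constant 2 and $f'(U)=2U$. On $|x|\le2\pi$ we have

$$U=\frac43\cos^2\frac x4,\qquad Y=\frac23+\frac89\cos\frac x2+\frac29\cos x .$$

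The residual does not involve $\tau$, so the source of the radiation is the same in all four MCCS schemes. We therefore keep the schemes unchanged and discuss three ways of representing the compacton on the grid. We use the weight $\omega=U+h^2$.

**Sampled profile:** The quantity $\mathcal M\rho[U]=\mathcal MY''-h^{-2}\delta^2Y$ is the truncation error of Numerov's formula. It vanishes when the three-point stencil lies outside the support. When the stencil lies inside, it equals $h^4Y^{(6)}/240+O(h^6)$, with $|Y^{(6)}|\le17/72$.

Two points remain at each edge. Let the inner one be at distance $\xi h$ from the edge, with $0\le\xi<1$. At distance $y$ from the edge, the analytic expression for $Y$ is $y^4/144+O(y^6)$. A neighbor at distance $\xi h$ thus contributes

$$\frac{Y''}{12}-\frac{Y}{h^2}=h^2\chi(\xi)+O(h^4),\qquad \chi(\xi)=\frac{\xi^2(1-\xi^2)}{144}\le\frac1{576}.$$

The outer point receives only this contribution. The inner point lacks the corresponding contribution of its outer neighbor. Up to $O(h^4)$, the two values of $\mathcal M\rho[U]$ are therefore $h^2\chi(\xi)$ and $-h^2\chi(1-\xi)$.

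At these two points $\omega\le13h^2/12$. Both $\frac{13}{12}\cdot\frac1{576}$ and $\frac43\cdot\frac{17}{72}\cdot\frac1{240}$ are less than $\frac1{500}$, so

$$\|\omega\,\mathcal M\rho[U]\|_\infty\le h^4/500. \tag{3.1}$$

Moreover, $\chi(0)=\chi(1)=0$, and $\mathcal M^{-1}$ is bounded in the maximum norm. It follows that

$$\|\rho[U]\|_\infty\le Ch^4\quad\text{if both edges are grid points.} \tag{3.2}$$

**Edge-corrected profile:** For a general grid we seek $V^0=U+\eta$ such that $V^0+\Lambda f(V^0)=Y$. Multiplying by $\mathcal M$, we obtain

$$\mathcal L_0\eta\equiv\mathcal M\eta-h^{-2}\delta^2(2U\eta)=-\mathcal M\rho[U]+h^{-2}\delta^2R(\eta), \tag{3.3}$$

where $R(\eta)=f(U+\eta)-Y-2U\eta$ satisfies $|R|\le\eta^2$ and $|R'|\le2|\eta|$.

The tridiagonal matrix $\mathcal L_0$ is diagonally dominant. For any positive grid function $\theta$,

$$(\mathcal L_0)_{mm}\theta_m-\sum_{n\ne m}|(\mathcal L_0)_{mn}|\theta_n\ \ge\ \Bigl[\tfrac23\theta-\tfrac1{12}\delta^2\theta-2h^{-2}\delta^2(U\theta)\Bigr]_m .$$

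Since $U$ is $C^1$ with $U''\le1/6$, we have $\delta^2U\le h^2/6$. For $\theta=1$ the bracket is therefore at least $1/3$. For $\theta=1/\omega$ we have $U\theta=1-h^2\theta$, and the bracket equals $\frac23\theta+\frac{23}{12}\delta^2\theta$. Convexity of $1/x$ gives $\delta^2\theta\ge-\theta^2\delta^2U\ge-\theta/6$, so the bracket is at least $\theta/3$. Evaluating $\mathcal L_0\eta$ where $|\eta|/\theta$ is largest, we find

$$\|\eta\|_\infty\le3\|\mathcal L_0\eta\|_\infty,\qquad \|\omega\eta\|_\infty\le3\|\omega\mathcal L_0\eta\|_\infty. \tag{3.4}$$

The function $\sqrt\omega\ge h$ has Lipschitz constant at most $1/\sqrt{12}$. Neighboring values of $\omega$ thus differ by a factor less than 2, and $\delta^2$ has norm at most 6 in the weighted norm.

Now iterate Eq. (3.3) on the ball $\|\omega\eta\|_\infty\le h^4/100$, where $|\eta|\le h^2/100$. By Eqs. (3.1) and (3.4), the image has weighted norm at most

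$$3\Bigl(\frac1{500}+\frac6{10^4}\Bigr)h^4<\frac{h^4}{100},$$

and the Lipschitz constant is at most $3\cdot6\cdot\frac2{100}=0.36$. Hence there is a unique solution in this ball. Its residual is $\rho[V^0]=Y-f(V^0)$, which is bounded by $2\omega|\eta|$. For every position of the grid we obtain

$$|V^0-U|\le\frac{h^4}{100\,\omega},\qquad \|\rho[V^0]\|_\infty\le\frac{h^4}{50}. \tag{3.5}$$

**Discrete compacton:** Suppose now that the crest $x=0$ is a grid point or the midpoint of a cell. By uniqueness, $V^0$ is even. We seek an even $\zeta$ with $\rho[V^0+\zeta]=0$. With $a=f'(V^0)$, this equation reads

$$\mathcal L\zeta\equiv\mathcal M\zeta-(\mathcal M+h^{-2}\delta^2)(a\zeta)=-\mathcal M\rho[V^0]+(\mathcal M+h^{-2}\delta^2)\tilde R(\zeta), \tag{3.6}$$

where $|\tilde R|\le\zeta^2$ and $|\tilde R'|\le2|\zeta|$.

We first show that $\|\zeta\|_\infty\le C\|\mathcal L\zeta\|_\infty$ for even $\zeta$. Since $|a-2U|\le h^2/50$, Eq. (3.4) gives

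$$\tfrac14\|\zeta\|_\infty\le\bigl(\tfrac13-\tfrac4{50}\bigr)\|\zeta\|_\infty\le\|\mathcal L\zeta\|_\infty+\|a\zeta\|_\infty .$$

If the claim failed, there would be a sequence $h\to0$ and even functions with $\|\zeta\|_\infty=1$ and $\|\mathcal L\zeta\|_\infty\to0$. Both $a\zeta$ and $h^{-2}\delta^2(a\zeta)$ would be bounded. By the Arzelà-Ascoli theorem, a subsequence of the interpolants of $a\zeta$ would converge uniformly to an even Lipschitz function $y$, with $|y|\le2U$ and $\max|y|\ge1/4$.

On compact subsets of $(-2\pi,2\pi)$ we would then have $\zeta\to y/(2U)$, and hence

$$y''+y=\frac{y}{2U}.$$

Differentiating $Y''+Y=U$ shows that $Y'$ solves the same equation. The Wronskian $yY''-y'Y'$ is constant. It tends to zero at the edges, where $Y'=Y''=0$. Thus the even function $y$ is a multiple of the odd function $Y'$, so $y=0$. This contradiction proves the claim.

By Eq. (3.5), Eq. (3.6) now defines a contraction on a ball $\|\zeta\|_\infty\le Ch^4$ of even functions, with Lipschitz constant $O(h^2)$. Let $V^*=V^0+\zeta$ be the resulting profile. It satisfies $|V^*-U|\le h^2/50$.

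To bound its tails, label the grid points outside the open support by $j=0,\dots,J$. There $|f(V^*)|\le h^2|V^*|/50$, and $\mathcal M\rho[V^*]=0$ gives

$$|V^*_j|\le\tfrac17\bigl(|V^*_{j-1}|+|V^*_{j+1}|\bigr),\qquad 0<j<J .$$

The maximum principle yields $|V^*_j|\le\frac{h^2}{50}(6^{-j}+6^{j-J})$. We have proved the following.

*For every sufficiently small $h$, with the crest at a grid point or a cell midpoint, there is a grid function $V^*$, independent of $\tau$, such that*

$$\rho[V^*]=0,\qquad |V^*-U|\le\min\Bigl\{\frac{h^2}{50},\ \frac{Ch^4}{U+h^2}\Bigr\}. \tag{3.7}$$

*At a distance of $j$ or more cells from the support, $|V^*|\le6^{-j}h^2/25$.*

Thus $u(t)\equiv V^*$ solves all four MCCS schemes for all time, with no radiation and no artificial viscosity. It is also a fixed point of the trapezoidal and midpoint rules for any time step. Each step of the two iterations above requires only a tridiagonal solve.

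## IV. RESULTS

We now apply the energy balance to the time-dependent problem. For $f(u)=|u|^{p-1}u$ we take $V=U$ and measure the error $v=u-U$ by

$$\mathcal E=H+\tfrac12\|v\|_{-1}^2 .$$

The ratios $g/v$ and $e/v^2$ are weighted integrals of $p|U+yv|^{p-1}$ over $0\le y\le1$. They are continuous, positive and homogeneous in $(U,v)\neq(0,0)$, so both are comparable to $(U+|v|)^{p-1}$. Therefore

$$e\asymp U^{p-1}v^2+|v|^{p+1},\qquad |g|\le C\bigl(e^{1/2}+e^{p/(p+1)}\bigr). \tag{4.1}$$

By Young's inequality, every grid function $W$ satisfies

$$|\langle W,g\rangle|\le C\bigl(H+\|W\|_2^2+\|W\|_{p+1}^{p+1}\bigr). \tag{4.2}$$

### A. Study of compacton stability

As in the stability tests of RV and MCCS, we set $c_0=1$ and use no artificial viscosity.

#### 1. Convergence to the compacton

We apply Eq. (4.2) to $W=DKz$. By Eq. (2.6), $\|W\|_2^2\le C\Phi$. By Eqs. (2.6), (2.7) and (4.1),

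$$\|W\|_{p+1}^{p+1}\le C\bigl(\|v\|_2+h^\nu\bigr)^{p+1}\le C(H+h^{2\nu}).$$

Equation (2.8) then gives $\dot\Phi\le C(\Phi+h^{2\nu})$. Also, $\Phi+h^{2\nu}\asymp\mathcal E+h^{2\nu}$ by Eq. (2.7). Gronwall's inequality, which also excludes blow-up, leads to the following result.

*For $f(u)=|u|^{p-1}u$, $1<p\le3$, any admissible scheme and any initial data, the numerical solution exists for all $t\ge0$ and*

$$\mathcal E(t)\le Ce^{Ct}\bigl[\mathcal E(0)+h^{2\nu}\bigr]. \tag{4.3}$$

For sampled data, $u(0)=U$, we obtain on bounded time intervals

$$\|v\|_{-1}+\|U^{(p-1)/2}v\|_2=O(h^\nu),\qquad \|v\|_{p+1}=O\bigl(h^{2\nu/(p+1)}\bigr).$$

For the MCCS schemes, $\nu=2$ at $p=3$, $\nu=3$ at $p=2$, and $\nu=4$ for $p\le5/3$.

#### 2. Sharpness of the order

Let $p=2$ and $r\ge4$. Let $\xi h$, with $0\le\xi<1$, be the distance from the edge $x=-2\pi$ to the first grid point in the support. We choose a smooth periodic $\varphi$ with $\varphi'(-2\pi)=1$ and $\varphi'=0$ near $x=2\pi$.

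We have $\|\rho[U]\|_2\le Ch^{-1}\|\rho[U]\|_{-1}\le Ch^2$ and $D\varphi=\varphi'+O(h^2)$. Using the symmetry of $\Lambda$, we find

$$\langle\rho[U],D\varphi\rangle=\langle U,\varphi'\rangle-\langle Y,\varphi'+\varphi'''\rangle+O(h^4).$$

The corresponding integrals cancel, because $U=Y+Y''$. By the Euler-Maclaurin formula, the sum of a function $G$ differs from its integral by the edge terms $-B_n(\xi)h^nG^{(n-1)}/n!$, where $B_n$ are the Bernoulli polynomials. At the edge, $Y$ vanishes to fourth order, $U=U'=0$ and $U''=1/6$. Hence

$$\langle\rho[U],D\varphi\rangle=-\frac{h^3}{36}B_3(\xi)+O(h^4),\qquad B_3(\xi)=\xi\bigl(\xi-\tfrac12\bigr)(\xi-1). \tag{4.4}$$

On the other hand, the scheme implies

$$\langle\rho[U],D\varphi\rangle=-\frac{d}{dt}\langle v,\varphi\rangle-\langle v,D\varphi\rangle+\langle g,(1-\Lambda)D\varphi\rangle .$$

When $\mathcal E\le1$, each of the three inner products on the right is $O(\mathcal E^{1/2})$, by Eq. (4.1). We integrate over $[0,T]$ and obtain the following lower bound.

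*For $f(u)=|u|u$, any admissible scheme with $r\ge4$ and any $T>0$,*

$$\max_{0\le t\le T}\mathcal E(t)^{1/2}\ \ge\ C_T^{-1}|B_3(\xi)|\,h^3-C_Th^4. \tag{4.5}$$

The third order in Eq. (4.3) is therefore exact when $\xi$ stays away from $0$, $\frac12$ and $1$. Neither sixth-order derivatives nor wider stencils improve it.

#### 3. The $K(2,2)$ equation

For $f(u)=u^2$ the function $H$ is not positive. However, on a grid the negative norm controls small negative values of $u$. We return to the setting of Sec. III, take any $V$ with $\|V-U\|_\infty\le h^2/50$, and define

$$\|v\|_*^2=\langle U,v^2\rangle+\|v\|_{-1}^2 .$$

For the family (2.3) we have $\lambda\le6/h^2$, so

$$h^3\|v\|_\infty^2\le h^2\|v\|_2^2\le6\|v\|_{-1}^2. \tag{4.6}$$

Suppose that $v=u-V$ satisfies $\|v\|_\infty\le h^2/25$ on some time interval. Then

$$|e-Uv^2|\le\bigl(|V-U|+\tfrac13|v|\bigr)v^2\le\frac{h^2v^2}{30},$$

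and so $|H-\langle U,v^2\rangle|\le\frac15\|v\|_{-1}^2$. We also have $\frac12\|z\|_{-1}^2\ge\frac14\|v\|_{-1}^2-\frac12\|\rho[V]\|_{-1}^2$. It follows that

$$\Psi\equiv\Phi+\|\rho[V]\|_{-1}^2\ \asymp\ \|v\|_*^2+\|\rho[V]\|_{-1}^2 .$$

Furthermore, $\|g\|_2\le2\|Uv\|_2+Ch^2\|v\|_2\le C\|v\|_*$. Equations (2.6) and (2.8) thus give $\dot\Psi\le C\Psi$.

By Eq. (4.6), the bound $\|v\|_*\le h^{7/2}/100$ implies $\|v\|_\infty<h^2/40$, which improves on our assumption. A continuity argument now gives the following result.

*For $f(u)=u^2$ or $|u|u$ and each scheme (2.3), there is a constant $C_1\ge1$ such that, whenever $\|V-U\|_\infty\le h^2/50$, the numerical solution exists and satisfies*

$$\|u(t)-V\|_*\le C_1e^{C_1t}\bigl(\|u(0)-V\|_*+\|\rho[V]\|_{-1}\bigr) \tag{4.7}$$

*as long as the right-hand side is at most $h^{7/2}/100$.*

This applies to each profile of Sec. III.

- For $V=V^*$ the residual vanishes, and Eq. (4.7) is a stability estimate for the radiation-free compacton.
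- For $u(0)=V^0$, on any grid, $\|u(t)-V^0\|_*\le Ce^{C_1t}h^4$.
- For $u(0)=U$ with both edges on grid points, Eq. (3.2) gives $\|u(t)-U\|_*\le Ce^{C_1t}h^4$.

The last two bounds hold for $t\le(2C_1)^{-1}\ln(1/h)-C$, and hence on any fixed time interval as $h\to0$. In particular, on aligned grids with $h=4\pi/n$, the unmodified MCCS schemes converge to the $K(2,2)$ compacton with fourth order.

### B. Study of compacton dynamics

Finally, let $c_0$ be arbitrary, so that the compacton crosses the grid with velocity $s=1-c_0$. We take $f(u)=|u|^{p-1}u$ and apply the five-point hyperviscosity of Ref. [8] to $w=f(u)$ instead of $u$:

$$\dot u=D\bigl[c_0u-(1-\Lambda)w\bigr]-\mu Qw,\qquad Q=\frac{\delta^4}{h^4\mathcal F}. \tag{4.8}$$

We put $q=1+1/p<2$ and assume $h^q\le\mu\le1$.

The functions $U$ and $Y$ are now evaluated at $x_m-st$. For almost all $t$,

$$\dot{\mathcal E}=\langle g+Kv,\dot u\rangle+s\langle v,Y'+KU'\rangle,$$

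$$\dot u=D\Lambda(g+Kv)-Dg+D\rho[U]-sDu-\mu Qw .$$

Using $g=w-Y$ and the antisymmetry of $D$, $D\Lambda$ and $DK$, we obtain

$$\begin{aligned}\dot{\mathcal E}={}&\langle DKv,g\rangle-\mu\langle g+Kv,Qw\rangle+\langle g+Kv,D\rho[U]\rangle\\&+s\bigl[\langle Y,DU\rangle-\langle w,Du\rangle\bigr]+s\langle v,S\rangle,\end{aligned} \tag{4.9}$$

where $S=Y'-DY+K(U'-DU)$.

Let $X^2=\langle w,Qw\rangle\asymp\|\Lambda w\|_2^2$. We note that $\|\Lambda Y\|_2\le C$, $\|\Lambda Kv\|_2\le\|v\|_2$ and $\|v\|_2^2\le C(1+\mathcal E)$. The five terms in Eq. (4.9) are estimated as follows.

(i) The first term is at most $C\mathcal E$, by Eqs. (2.6), (4.1) and (4.2).

(ii) The second term equals $-\mu X^2+\mu\langle Y-Kv,Qw\rangle$, which is at most $-\mu X^2+C\mu X(1+\|v\|_2)$.

(iii) By Eq. (2.7), the third term is at most

$$C\|\rho[U]\|_{-1}\|\Lambda(g+Kv)\|_2\le Ch^2(X+1+\|v\|_2).$$

(iv) The fourth term measures the failure of the chain rule on the grid. In Appendix A we show that every grid function satisfies

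$$|\langle f(u),Du\rangle|\le Ch^q\|\Lambda f(u)\|_2^q. \tag{4.10}$$

Applying this to $u$ and to $U$ bounds the term by $Ch^q(1+X^q)$.

(v) We have $Y'-DY=O(h)$, because $Y''$ is bounded. Since $U'$ has bounded variation, its discrete Fourier coefficients are $ik\hat U(k)+O\bigl(h(1+|k|)\bigr)$. Since $\hat U=O(k^{-2})$, those of $DU$ are $ik\hat U(k)+O(h^2|k|)$. Hence $\|S\|_2\le Ch$, and the last term is at most $Ch\|v\|_{p+1}\le C(\mathcal E+h^q)$.

Because $h^2\le h^q\le\mu$ and $q<2$, Young's inequality absorbs every occurrence of $X$ into $-\mu X^2$. This leaves $\dot{\mathcal E}\le C(\mathcal E+\mu)$, and we arrive at our last result.

*For $f(u)=|u|^{p-1}u$, $1<p\le3$, any admissible scheme, any $c_0$ and $h^{1+1/p}\le\mu\le1$, every solution of Eq. (4.8) exists for all $t\ge0$ and*

$$\mathcal E(t)\le Ce^{Ct}\bigl[\mathcal E(0)+\mu\bigr]. \tag{4.11}$$

With sampled data and $\mu=h^{1+1/p}$, the numerical solution converges to the moving compacton, and $\|v\|_{p+1}=O(h^{1/p})$ on bounded time intervals.

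## V. CONCLUSIONS

In summary, the three radiation criteria of Ref. [8] can be met at once by correcting the initial profile. The radiation is driven by a residual that is the same for all four schemes and is largest at the compacton edges. Starting from the discrete compacton $V^*$ removes it entirely. The balance law (2.8) also gives convergence proofs. For $p=2$ it yields a sharp third order on generic grids and fourth order on grids aligned with the edges.

Several questions remain open. For $f(u)=u^2$, our estimates require an aligned grid or a corrected profile, and sampled data on a generic grid are covered only for $f(u)=|u|u$. The error bounds concern the spatial discretization and grow exponentially in time, although $V^*$ itself is exact for all times and time steps. The threshold on $h$ in Eq. (3.7) comes from a compactness argument and is not explicit. We do not claim that the rate (4.11) is optimal, and we have not treated compacton collisions.

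## APPENDIX A

In this appendix we derive Eq. (4.10). The symbol of $hD$ is an odd, periodic, analytic function of $kh$. Hence

$$D=h^{-1}\sum_{j\ge1}\alpha_j(E^j-E^{-j}),$$

where the $\alpha_j$ decay exponentially and do not depend on $h$. Let $\phi=f^{-1}$, so that $u=\phi(w)$, and introduce the error of the trapezoidal rule,

$$\kappa(a,b)=\int_a^b\phi(y)\,dy-\tfrac12(b-a)\bigl[\phi(a)+\phi(b)\bigr].$$

By periodicity,

$$\langle w,Du\rangle=2\sum_j\alpha_j\sum_m\kappa(w_m,w_{m+j}). \tag{A1}$$

We have

$$|\kappa(a,b)|\le C|b-a|^3\bigl(|a|+|b|\bigr)^{q-3}. \tag{A2}$$

For $|b-a|\le\frac12(|a|+|b|)$ this follows from $|\phi''(y)|\le C|y|^{q-3}$. Otherwise it follows from $|\kappa|\le C(|a|+|b|)^q$.

Consider first $j=1$, and let $b_m=w_{m+1}-w_m$. Indices with $b_m=0$ contribute nothing. We divide the others into consecutive blocks. A block starts with a difference $b_*\neq0$ and continues as long as $|b_m-b_*|\le|b_*|/2$. Each block is shorter than a period, because the $b_m$ sum to zero.

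Within a block, $w$ is monotone with steps comparable to $|b_*|$, and $|w_m|+|w_{m+1}|\ge|b_*|/2$. Since $q<2$, Eq. (A2) gives

$$\sum_{\rm block}|\kappa(w_m,w_{m+1})|\le C|b_*|^3\sum_{n\ge1}(n|b_*|)^{q-3}\le C|b_*|^q .$$

By the stopping rule, $\sum_{\rm block}|b_{m+1}-b_m|>|b_*|/2$. The blocks that cover one period lie within two periods. Adding their contributions, we obtain

$$\sum_m|\kappa(w_m,w_{m+1})|\le C\sum_m|b_m|^{q-1}|b_{m+1}-b_m| .$$

For general $j$ we apply this inequality to each orbit of $m\mapsto m+j$. Hölder's inequality then gives

$$\sum_m|\kappa(w_m,w_{m+j})|\le\frac Ch\,\|(E^j-1)w\|_2^{q-1}\,\|(E^j-1)^2w\|_2\le Cj^{q+1}h^q\|\Lambda w\|_2^q .$$

In the last step we used $|e^{ijkh}-1|\le jh|k|$ and $|k|+k^2\le C\lambda(k)$, which holds for all wavenumbers of the periodic grid. Summing over $j$ in Eq. (A1) proves Eq. (4.10).
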